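\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Boxes with and without common nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single polygon can be a net for several incongruent rectangular boxes, which then have the same surface area. We construct polyominoes that fold along grid lines into six different boxes of positive volume; the previous record was five. In the other direction, we prove that equality of area is not sufficient for a common net: two boxes whose edge lengths satisfy no other algebraic relation have no common net, even when the cuts may be arbitrary polygonal trees. In particular, almost every pair of boxes of equal area has no common net.
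\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns polygons that fold into more than one \emph{box}, by which we mean the surface of a rectangular parallelepiped of positive volume. A \emph{net} for a box is a simple polygon obtained by cutting the box along a polygonal tree and laying it flat. The cuts need not follow the edges. A \emph{grid net} is a net which is a polyomino, and which is folded only along the lines of its grid; see Section~\ref{S:notation}.

Two problems about common nets have received particular attention. One is to determine how many incongruent boxes can share a net. The other is to decide whether two boxes of the same area always share one.

For the first problem, we construct in Section~\ref{S:examples} a common net, and then a common grid net, for six pairwise incongruent boxes; see Theorem~\ref{T:six}. For instance, one polygon folds into all of
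\begin{gather*}
1\times 3149\times 3149,\qquad 1\times 2249\times 4409,\qquad 1\times 1049\times 9449,\\
1\times 629\times 15749,\qquad 1\times 449\times 22049,\qquad 1\times 209\times 47249.
\end{gather*}
These examples depend on arithmetic coincidences among the edge lengths. In Section~\ref{S:main} we show that some coincidence is always required, which answers the second problem for boxes with real edge lengths.

\begin{theorem}\label{T:main}
Let $A$ and $B$ be boxes of equal area, with edge lengths $a_1,a_2,a_3$ and $b_1,b_2,b_3$. If five of these six numbers are algebraically independent over $\Q$, then $A$ and $B$ have no common net.
\end{theorem}

Five of the lengths determine the sixth, so the hypothesis holds for almost every pair of boxes of equal area. By the Lindemann--Weierstrass theorem, we get an explicit pair by taking $b_1,b_2,a_1,a_2,a_3$ to be $e^{\sqrt p}$ for $p=2,3,5,7,11$. The proof rests on an identity satisfied by any two boxes with a common net; see Proposition~\ref{P:three terms}. It does not decide the version of the problem for integer boxes and grid nets; see Question~\ref{Q:integer}.

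The first polygons folding into two boxes were found by Biedl and others (see \cite[Chapter~25]{DO}), and Mitani and Uehara \cite{MU} found infinitely many. Shirakawa and Uehara \cite{SU} obtained three boxes. Very recently Demaine, Shirakawa, Silverstein, Silverstein, Tardibuono and Uehara \cite{Five} obtained four and five, which is the largest number we know of in the literature. If volume zero is allowed there is no bound, by work of Abel et al.\ \cite{Abel}. The second problem is raised, for grid nets, in \cite{106}, and Qian, Wang, Subercaseaux and Heule \cite{QWSH} verified that any two integer boxes of the same area at most $86$ have a common unfolding along the grid. Demaine and Kamata \cite{DK}, following a partial result in \cite{ADKU}, found the first pairs of convex polyhedra of equal area with no common net. Their obstruction is a condition on the curvatures of the vertices, and it fails for boxes. Our proof shares with theirs the strategy of comparing the two gluings of the boundary and treating area as a Hermitian form, as in Thurston \cite{Thurston}. The use of additive maps to extract more information from area goes back to Dehn \cite{Dehn}, and is closely related to the Sah--Arnoux--Fathi invariant \cite{Arnoux} and the $J$--invariant of Kenyon and Smillie \cite{KS}.

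\section{Notation}\label{S:notation}

A \emph{polygon} is a closed disk in $\R^2=\C$ bounded by a simple closed polygonal curve. A polygon $P$ is a \emph{net} for a box $A$ if there is a continuous map $\pi\colon P\to A$ with the following properties. The image $T=\pi(\partial P)$ is a tree, made of finitely many geodesic segments and containing the vertices of $A$, and $\pi$ takes the interior of $P$ bijectively and locally isometrically to $A\smallsetminus T$. It is a \emph{grid net} if $P$ is a union of squares of the unit grid, $A$ has integer edge lengths, and $\pi$ takes each of these squares to a square in the unit grid of a face.

Suppose $C=c+\Z u+\Z v$ is a coset of a lattice in the plane. We write $G_C$ for the group generated by the half-turns about points of $C$. It consists of these half-turns and the translations by $2\Z u+2\Z v$. We call the points of $C$ \emph{poles}; they are the points with nontrivial stabilizer. A polygon is a \emph{fundamental domain} for $G_C$ on an invariant set if its images have disjoint interiors and their union is that set. When no set is mentioned, it is the plane. We say that $C$ is \emph{rectangular of type $(M,N)$} if it is a coset of $M\Z\times N\Z$. In this case $\R^2/G_C$ is a doubly covered $M\times N$ rectangle; see Akiyama \cite{Akiyama} for the resulting relation between nets and tilings.

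Let $S_w(z)$ be the closed square of side $w$ centered at $z$, with sides parallel to the axes. For $C$ rectangular of type $(M,N)$ and $0<w<\min(M,N)$, let $\Omega(C,w)$ be the plane with the interiors of the squares $S_w(z)$, $z\in C$, removed.

For $z\in\C^3$ we set
\[ Q(z)=\re(\bar z_1z_2+\bar z_2z_3+\bar z_3z_1). \]
This is a nondegenerate Hermitian form, and a box with edge lengths $a=(a_1,a_2,a_3)$ has area $2Q(a)$. The \emph{signed area} of a cyclic sequence $(z_n)$ of complex numbers is $\frac12\sum_n\im(\bar z_nz_{n+1})$.

Finally, let $Y$ be a closed oriented surface with a cell decomposition, and let $\theta$ be a cellular $1$--cocycle with values in $\C$. The values of $\theta$ around a $2$--cell are the edge vectors of a closed path in $\C$, and we let $\area(\theta)$ be the sum of the signed areas of these paths. This is the cup product of $\re\theta$ and $\im\theta$, evaluated on $Y$. Thus, for a symplectic basis $\{s_k,t_k\}$ of $H_1(Y;\Z)$, we have the Riemann bilinear relation
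\begin{equation}\label{E:Riemann}
\area(\theta)=\sum_k\im\big(\overline{\theta(s_k)}\,\theta(t_k)\big).
\end{equation}

\section{Examples}\label{S:examples}

The goal of this section is the following theorem.

\begin{theorem}\label{T:six}
Let $(M,N)$ range over the six pairs
\[ (105,105),\ (525,21),\ (15,735),\ (75,147),\ (35,315),\ (1575,7). \]
For every $0<w<\frac1{29}$, the six boxes $w\times(M-w)\times(N-w)$ have a common net. If $w$ is rational, then after scaling by a suitable integer they have a common grid net.
\end{theorem}

The longest edges of these boxes are all different, so no two are congruent.

\subsection{From half-turns to boxes.}

Removing small squares at the corners turns a doubly covered rectangle into a box. This is the device behind the four-box nets of \cite{Five}, which are made from a strip with notches. We need it for an arbitrary fundamental domain.

\begin{lemma}\label{L:box}
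If $C$ is rectangular of type $(M,N)$, then any fundamental domain for $G_C$ on $\Omega(C,w)$ is a net for the $w\times(M-w)\times(N-w)$ box.
\end{lemma}

\begin{proof}
We may assume $C=M\Z\times N\Z$. Let $\phi_M$ be the even, and $\psi_M$ the odd, $2M$--periodic function given on $[0,M]$ by
\[ \phi_M(x)=\min\big(\max(x-\tfrac w2,0),\,M-w\big),\qquad \psi_M(x)=\min\big(x,\tfrac w2,M-x\big). \]
On $\Omega=\Omega(C,w)$ at least one of $|\psi_M(x)|$ and $|\psi_N(y)|$ equals $\frac w2$. Therefore
\[ \pi(x,y)=\big(\phi_M(x),\ \phi_N(y),\ \tfrac2w\psi_M(x)\psi_N(y)\big) \]
is a $G_C$--invariant map from $\Omega$ to the boundary of $[0,M-w]\times[0,N-w]\times[-\frac w2,\frac w2]$.

The lines containing the sides of the removed squares cut $\Omega$ into rectangles. These fall into six free orbits, one for each face, and $\pi$ takes each rectangle isometrically onto its face. Rectangles with a common side go to adjacent faces. Hence $\pi$ is onto, it is a local isometry from the interior of $\Omega$ to the complement of the four edges parallel to the third axis, and its fibers over this complement are the orbits.

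If $P$ is a fundamental domain, it follows that $\pi$ takes the interior of $P$ bijectively onto the complement of $\pi(\partial P)$. This last set is a connected graph containing the vertices of the box. Its complement is a disk, so it is a tree.
\end{proof}

Let $R$ be a fundamental domain for $G_C$. A pair of finite sets $F\subset D\subset\partial R$ is a \emph{marking} of $R$ for $C$ if
\begin{enumerate}
\item $D$ contains the vertices of $R$ and the poles in $R$, and $(G_CD)\cap R=D$;
\item $F$ contains no pole, and contains exactly one point from every other orbit that meets $D$.
\end{enumerate}
Markings are preserved by affine maps. We say that $w>0$ is \emph{small} if the squares $S_w(z)$, $z\in G_CD$, are pairwise disjoint, and each meets only those sides of $R$ that contain its center. In that case we define
\begin{equation}\label{E:P}
P=\overline{R\smallsetminus\bigcup_{z\in D}S_w(z)}\ \cup\ \bigcup_{z\in F}S_w(z).
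\end{equation}
Note that $C$ does not appear in this formula.

\begin{prop}\label{P:marking}
If $C$ is rectangular of type $(M,N)$, $(D,F)$ is a marking of $R$ for $C$, and $w$ is small, then $P$ is a net for the $w\times(M-w)\times(N-w)$ box.
\end{prop}

\begin{proof}
For $z\in D$, the curve $\partial R$ meets $S_w(z)$ in two segments from $z$ to the boundary of the square. The boundary of $P$ is obtained by replacing each such pair of segments with one of the two arcs of $\partial S_w(z)$ joining their ends. It is therefore a simple closed curve.

The first set in \eqref{E:P} is a fundamental domain on the closure of the complement of all the squares centered in $G_CD$. We have $C\subset G_CD$, and the squares centered in $G_CD\smallsetminus C$ are permuted freely, with exactly one from each orbit centered in $F$. So $P$ is a fundamental domain on $\Omega(C,w)$, and Lemma~\ref{L:box} applies.
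\end{proof}

\subsection{A saw with six tilings.}\label{S:saw}

We now look for one polygon and one marking that work for six cosets. Orbits will be computed using the following observation.

\begin{lemma}\label{L:strips}
Let $C=c+\Z u+\Z v$, and let $\sigma$ be a properly embedded polygonal line invariant under the half-turns about $c+\Z u$. Suppose the lines $\sigma+2nv$, $n\in\Z$, are disjoint and cut the plane into consecutive strips. Then $G_C$ permutes the lines transitively, and also the strips. The stabilizer of $\sigma$ is generated by the half-turns about $c+\Z u$, and the stabilizer of the strip between $\sigma$ and $\sigma+2v$ is generated by the half-turns about $c+v+\Z u$.
\end{lemma}

\begin{proof}
The half-turn about $c+ju+kv$ acts on the index of $\sigma+2nv$ by $n\mapsto k-n$, and the translation by $2ju+2kv$ acts by $n\mapsto n+k$.
\end{proof}

Let $\tau$ be the polygonal line, invariant under translation by $(6,0)$, one period of which has consecutive vertices
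\[ (0,1),\ (2,1),\ (2,3),\ (4,3),\ (4,5),\ (6,5),\ (6,1). \]
It is invariant under the half-turns about all the points $(3m,3)$, $m\in\Z$. Let $R$ be the polygon bounded by the $x$--axis, by $\tau$, and by the segments $\{0\}\times[0,1]$ and $\{30\}\times[0,1]$; see Figure~\ref{F:saw}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.37]
\draw[thick,fill=black!10] (0,0)--(0,1)--(2,1)--(2,3)--(4,3)--(4,5)--(6,5)
--(6,1)--(8,1)--(8,3)--(10,3)--(10,5)--(12,5)
--(12,1)--(14,1)--(14,3)--(16,3)--(16,5)--(18,5)
--(18,1)--(20,1)--(20,3)--(22,3)--(22,5)--(24,5)
--(24,1)--(26,1)--(26,3)--(28,3)--(28,5)--(30,5)--(30,0)--cycle;
\foreach \s in {0,6,12,18,24}{
 \foreach \x/\y in {1/1,2/1,3/3,4/3,4/4,6/5,6/4,6/3}{\draw[fill=white] ({\s+\x},\y) circle (.2);}
 \foreach \x/\y in {0/1,2/2,2/3,4/5,5/5,6/2}{\draw[fill=black] ({\s+\x},\y) circle (.2);}}
\foreach \x in {6,12,21,27}{\draw[fill=black] (\x,3) circle (.2);}
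\draw[fill=white] (30,1) circle (.2);
\foreach \m in {0,2,3,6,7,9,10,13,14}{\draw[fill=white] ({15*\m/7},0) circle (.2);}
\foreach \m in {1,4,5,8,11,12}{\draw[fill=black] ({15*\m/7},0) circle (.2);}
\node[left] at (0,0) {\scriptsize $z_0$};
\node[left] at (0,1) {\scriptsize $z_1$};
\node[above] at (3,3) {\scriptsize $z_6$};
\node[above] at (6,5) {\scriptsize $z_{11}$};
\node[above] at (30,5) {\scriptsize $z_{67}$};
\node[below] at (30,0) {\scriptsize $z_{72}$};
\node[below] at (4.286,0) {\scriptsize $p_2$};
\node[below] at (15,0) {\scriptsize $p_7$};
\end{tikzpicture}
\caption{The polygon $R$. The dots are the points of $D$, and the solid dots are the points of $F$.}
\label{F:saw}
\end{figure}

Number the integer points on the upper arc of $\partial R$ consecutively, from $z_0=(0,0)$ and $z_1=(0,1)$ to $z_{71}=(30,1)$ and $z_{72}=(30,0)$. There are $14$ in each period of $\tau$, and $z_{7m-1}=(3m,3)$ for $1\le m\le10$. On the base let $p_m=(\frac{15m}7,0)$ for $0\le m\le14$, so that $p_0=z_0$ and $p_{14}=z_{72}$. Let $D$ be the set of all $z_n$ and $p_m$, and let $F$ consist of
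\begin{align*}
&p_m &&\text{for } m\in\{1,4,5,8,11,12\},\\
&z_{7m-1} &&\text{for } m\in\{2,4,7,9\},\\
&z_n &&\text{for } 1\le n\le70 \text{ with } n\equiv0,1,4,5,9,10 \pmod{14}.
\end{align*}
The six cosets $C_j=c+\Z u+\Z v$ are listed in the left half of Table~\ref{Tab:cosets}, and we write $G_j=G_{C_j}$. The first four come from two independent choices of poles along the base and along $\tau$, as for the strips in \cite{Five}. The teeth of the saw provide the last two. One side of a tooth is vertical and the other is a staircase, and each side allows a further choice.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc|ccc}
$j$&$c$&$u$&$v$&$(M,N)$&$[Lu]$&$[Lv]$\\ \hline
1&$(0,0)$&$(15,0)$&$(0,3)$&$(105,105)$&$(10,7)$&$(-17,-12)$\\
2&$(0,0)$&$(15,0)$&$(3,3)$&$(525,21)$&$(2,35)$&$(-3,-53)$\\
3&$(\frac{30}7,0)$&$(15,0)$&$(-\frac{30}7,3)$&$(15,735)$&$(70,1)$&$(-139,-2)$\\
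4&$(\frac{30}7,0)$&$(15,0)$&$(-\frac97,3)$&$(75,147)$&$(14,5)$&$(-25,-9)$\\
5&$(0,-1)$&$(0,3)$&$(15,1)$&$(35,315)$&$(-51,-4)$&$(13,1)$\\
6&$(1,1)$&$(3,3)$&$(14,-1)$&$(1575,7)$&$(-1,-159)$&$(1,158)$
\end{tabular}
\medskip
\caption{The six cosets, and their images under the map $L$ of Section~\ref{S:six}. Brackets denote coordinates in the basis $(M,0),(0,N)$.}
\label{Tab:cosets}
\end{table}

\begin{prop}\label{P:saw}
For each $j=1,\ldots,6$, the polygon $R$ is a fundamental domain for $G_j$, and $(D,F)$ is a marking of $R$ for $C_j$.
\end{prop}

\begin{proof}
Clearly $D$ contains the vertices of $R$. In each case we list the intersections with $R$ of the orbits that meet $D$. The lists account for all poles in $R$ and contain only points of $D$, so what needs checking is condition (2).

\smallskip
\emph{The cases $j\le4$.} Apply Lemma~\ref{L:strips} with $\sigma$ the $x$--axis. The half-turns that stabilize the strip $0\le y\le6$ preserve $\tau$ and interchange its two sides, and the translations that stabilize it are the multiples of $(30,0)$. Hence $R$ is a fundamental domain, and we can treat the base and $\tau$ separately.

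On the base, $p_0$ and $p_{14}$ are equivalent and neither is in $F$, so we read the index of $p_m$ modulo $14$. For $j=1,2$ the half-turns act by $m\mapsto-m$. This fixes $0$ and $7$, and takes $\{1,4,5,8,11,12\}$ to $\{13,10,9,6,3,2\}$. For $j=3,4$ they act by $m\mapsto4-m$, which fixes $2$ and $9$ and takes the same set to $\{3,0,13,10,7,6\}$. In both cases the set, its image and the fixed points partition $\Z/14$, as (2) requires.

On $\tau$, the point $z_{71}\notin F$ is equivalent to $z_1$, so we discard it and read the index of $z_n$ modulo $70$. The half-turns act by $n\mapsto-2-n$ for $j=1,3$, and by $n\mapsto12-n$ for $j=2,4$. Modulo $14$ these maps agree, and they interchange the residues $\{0,1,4,5,9,10\}$ and $\{12,11,8,7,3,2\}$. The points with the remaining residues $6$ and $13$ are the $z_{7m-1}$, $m\in\Z/10$. On these the first map is $m\mapsto-m$, which fixes $0$ and $5$ and takes $\{2,4,7,9\}$ to $\{8,6,3,1\}$. The second is $m\mapsto2-m$, which fixes $1$ and $6$ and takes $\{2,4,7,9\}$ to $\{0,8,5,3\}$. This proves (2).

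\smallskip
\emph{The case $j=5$.} Let $\sigma$ be the $y$--axis. Lemma~\ref{L:strips} applies to $\sigma$ and $C_5$, and also to $\sigma$ and $C_1=\Z(0,3)+\Z(15,0)$. The strips are the same for the two groups, and $R$ lies in the strip between $\sigma$ and $\sigma+(30,0)$. In either group the stabilizer of this strip is generated by the half-turns about $(15,0)+\Z(0,3)$. Since $R$ is a fundamental domain for $G_1$, it is one for this stabilizer on the strip, and hence for $G_5$. Moreover, in the interior of the strip the two groups have the same orbits and the same poles.

It remains to consider the points of $D$ on the boundary of the strip, which are $z_0,z_1$ and $z_{67},\ldots,z_{72}$. Move the last six to $\sigma$ by the half-turn about $(15,0)$. Each $z_n$ is then at a height congruent to $n$ modulo $6$, and the stabilizer of $\sigma$ is generated by $n\mapsto n+6$ and $n\mapsto4-n$. So $z_{68}$ and $z_{71}$ are poles, and the other orbits are
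\[ \{z_0,z_{70},z_{72}\},\qquad\{z_1,z_{67},z_{69}\}. \]
Of these eight points, $F$ contains exactly $z_{70}$ and $z_1$.

\smallskip
\emph{The case $j=6$.} Let $\sigma$ be the staircase through $(0,0),(0,1),(2,1),(2,2)$ which is invariant under translation by $(2,2)$. It is invariant under the half-turns about all the points $(k,k)$, $k\in\Z$. Lemma~\ref{L:strips} applies to $\sigma$ and $C_6$, and also to $\sigma$ and $C_2=\Z(3,3)+\Z(15,0)$. Since $\sigma+(28,-2)=\sigma+(30,0)$, the strips are again the same. The polygon $R$ lies between $\sigma$ and $\sigma+(30,0)$, meeting the first in the arc from $z_0$ to $z_{11}$ and the second in the segment from $z_{71}$ to $z_{72}$. In either group the stabilizer of this strip is generated by the half-turns about $(15,0)+\Z(3,3)$. As before, $R$ is a fundamental domain for $G_6$, and only the boundary of the strip needs attention.

Parametrize $\sigma$ by arc length from the origin, and move $z_{71},z_{72}$ to $\sigma$ by the half-turn about $(15,0)$. Each $z_n$ then has parameter congruent to $n$ modulo $12$, and the stabilizer of $\sigma$ is generated by $n\mapsto n+12$ and $n\mapsto4-n$. So $z_2$ and $z_8$ are poles, and the other orbits are
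\[ \{z_0,z_4,z_{72}\},\quad\{z_1,z_3\},\quad\{z_5,z_{11},z_{71}\},\quad\{z_6,z_{10}\},\quad\{z_7,z_9\}. \]
Of these fourteen points, $F$ contains exactly $z_4,z_1,z_5,z_{10},z_9$.
\end{proof}

\subsection{Six boxes.}\label{S:six}

The periods $3$, $5$ and $7$ in the saw were chosen so that a single linear map makes all six cosets rectangular.

\begin{proof}[Proof of Theorem~\ref{T:six}]
Let
\[ L(x,y)=(70x-595y,\ 49x-420y),\qquad L^{-1}(x,y)=\Big(\frac{12x-17y}7,\ \frac{7x-10y}{35}\Big). \]
In each row of Table~\ref{Tab:cosets}, the integer vectors $[Lu]$ and $[Lv]$ have determinant $\pm1$. Hence $LC_j$ is rectangular of the type $(M,N)$ shown. By Proposition~\ref{P:saw}, $(LD,LF)$ is a marking of $LR$ for each $LC_j$.

Every $G_j$ preserves the lattice $\frac17\Z\times\Z$, which contains $D$. The translates of $(-\frac1{14},\frac1{14})\times(-\frac12,\frac12)$ by this lattice are disjoint, and each meets only those sides of $R$ that contain its center. For $w<\frac1{29}$, the formula for $L^{-1}$ shows that $L^{-1}S_w(0)$ lies in this rectangle. So $w$ is small for all six cosets. By Proposition~\ref{P:marking}, the polygon $P$ built from $LR$, $LD$ and $LF$ by \eqref{E:P} is a net for all six boxes.

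Now suppose $w$ is rational. A side of $P$ which is not parallel to an axis comes from $LR$, and so has slope $\frac7{10}$ or $\frac{12}{17}$; call such a side \emph{slanted}. A line of either slope through the center of a square leaves through the vertical sides. Thus both neighbors of a slanted side are vertical. Scale everything by an integer $K$ so that the vertices of $P$, and the corners of the squares about all poles, lie in $\Z^2$. Each of the six groups now preserves the unit grid, and the corresponding set $\Omega$ is a union of grid squares. No center of a grid square lies on $\partial P$, since $7x-10y$ and $12x-17y$ are not integers when $x,y\in\Z+\frac12$.

Replace each slanted side $e$ by the monotone grid path with the same endpoints which crosses each line $y=n+\frac12$ at the integer abscissa nearest to the crossing of $e$. This path stays within distance $2$ of $e$. It begins and ends with horizontal steps, so it meets the two neighbors of $e$ only at its endpoints. The distance between nonadjacent sides of $P$ grows linearly with $K$. For large $K$ we therefore obtain a simple closed curve, bounding a polyomino $P'$.

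Counting crossings along horizontal rays shows that $P$ and $P'$ contain the same centers of grid squares. For each of the six groups, $P$ contains exactly one point from each orbit of centers in $\Omega$, and no other centers. Hence $P'$ is also a fundamental domain on $\Omega$. The map $\pi$ of Lemma~\ref{L:box} takes grid squares to grid squares, so $P'$ is a grid net for all six scaled boxes.
\end{proof}

\section{Main Theorem}\label{S:main}

We turn now from constructions to obstructions, and recall the statement to be proved.

\bigskip

\noindent{\bf Theorem~\ref{T:main}.}
{\em Let $A$ and $B$ be boxes of equal area, with edge lengths $a_1,a_2,a_3$ and $b_1,b_2,b_3$. If five of these six numbers are algebraically independent over $\Q$, then $A$ and $B$ have no common net.}

\bigskip

The proof has a topological part and an algebraic part. We begin with some notation for the first.

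Let $P$ be a net for a box $A$ with edge lengths $a=(a_1,a_2,a_3)$, and orient $A$ so that $\pi\colon P\to A$ preserves orientation. The four directions parallel to the edges of a face are preserved by parallel transport on $A$ minus its vertices. In $P$ they appear as $\pm\zeta,\pm i\zeta$ for some unit complex number $\zeta$. Choose a finite subset of the tree $\pi(\partial P)$ containing its leaves and branch points, the vertices of $A$, and the images of the vertices of $P$. Let $V\subset\partial P$ be its preimage, with the cyclic order of $\partial P$. Then $V$ cuts $\partial P$ into straight segments, and $\pi$ glues these in pairs by isometries whose derivatives are powers of $i$.

Now let $f\colon\C\to\C$ be any $\Q(i)$--linear map, not necessarily continuous. We apply $f$ to sequences term by term.

\begin{lemma}\label{L:area}
The signed area of $f(V)$ is $2Q(f(\zeta a))$.
\end{lemma}

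\begin{proof}
Let $\hat A\to A$ be the fourfold cover, branched over the vertices, whose other points are pairs consisting of a point of $A$ and one of the four preferred unit vectors there. It carries a holomorphic $1$--form $\eta$ taking the value $\zeta$ on the chosen vector. The surface $\hat A$ has one cell decomposition into four copies of $P$, with vertices at $V$, and another into four copies of each face of $A$. On either one, $e\mapsto f(\int_e\eta)$ is a cocycle. The two cocycles have the same periods, so by \eqref{E:Riemann} they have the same area.

On a copy of $P$ we have $\eta=i^k\,dz$ for some $k$, so the first area is four times the signed area of $f(V)$. On a copy of an $a_j\times a_k$ face, the integrals of $\eta$ over two consecutive sides are $\zeta a_j$ and $i\zeta a_k$, up to a common power of $i$. This cell contributes $\re\big(\overline{f(\zeta a_j)}f(\zeta a_k)\big)$, so the second area is $8Q(f(\zeta a))$.
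\end{proof}

If $P$ is a net for two boxes, the lemma applies to two subdivisions of $\partial P$. Since $f$ need not preserve collinearity, the two signed areas may differ. The next proposition limits the difference to three terms, however many sides $P$ has.

\begin{prop}\label{P:three terms}
Suppose that boxes $A$ and $B$, with edge lengths $a$ and $b$, have a common net. Then there are unit complex numbers $\zeta,\zeta'$, and numbers $\alpha_k,\beta_k\in\C$ with $\im(\bar\alpha_k\beta_k)=0$ for $k=1,2,3$, such that
\begin{equation}\label{E:three terms}
Q(f(\zeta a))-Q(f(\zeta'b))=\sum_{k=1}^3\im\big(\overline{f(\alpha_k)}\,f(\beta_k)\big)
\end{equation}
for every $\Q(i)$--linear map $f\colon\C\to\C$.
\end{prop}

\begin{proof}
Let $P$ be the net, with $\pi,\zeta,V$ as above for $A$, and $\pi',\zeta',V'$ for $B$. For each side $e$ of $P$, consider the closed path that runs forward along $e$ through the points of $V$, and returns through the points of $V'$. Let $\Delta_e$ be an abstract oriented $2$--cell with this path as its boundary. Applying $f$ to the vertices of the path gives a cyclic sequence, whose signed area we denote by $\area_f(e)$. By Lemma~\ref{L:area},
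\begin{equation}\label{E:difference}
\sum_e\area_f(e)=2Q(f(\zeta a))-2Q(f(\zeta'b)).
\end{equation}
Glue the cells $\Delta_e$ together, pairing the segments cut out by $V$ as $\pi$ does, and those cut out by $V'$ as $\pi'$ does. The result is a closed oriented surface, with components $Y_1,\ldots,Y_r$.

Fix $j$. Any two sides $e$ with $\Delta_e\subset Y_j$ are parallel or perpendicular. So we may rotate each of them by a power of $i$ to make them all parallel to one line $\Lambda_j$ through $0$; this does not change $\area_f(e)$. The gluing maps now have derivative $\pm1$. Take two copies of each cell, one carrying the rotated edge vectors and the other their negatives, and glue the copies so that the vectors match. We obtain a double cover $\tilde Y_j\to Y_j$, branched over some number $n_j$ of vertices. The edge vectors form a cocycle $\theta_j$ on $\tilde Y_j$ with values in $\Lambda_j$, and
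\begin{equation}\label{E:cover}
\area(f\circ\theta_j)=2\sum_{\Delta_e\subset Y_j}\area_f(e).
\end{equation}

\begin{claim}
Every $Y_j$ is a sphere, and $\sum_j\max(n_j-2,0)\le6$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $X$ be the quotient of $\partial P\times[0,1]$ in which $\partial P\times\{0\}$ is glued by $\pi$ and $\partial P\times\{1\}$ is glued by $\pi'$. The two halves of $X$ are homeomorphic to regular neighborhoods of the trees $\pi(\partial P)\subset A$ and $\pi'(\partial P)\subset B$. These are disks, so $X$ is a sphere. Let $\Sigma\subset X$ be the set of sixteen points coming from the vertices of $A$ and $B$. Multiplying the derivatives of the gluing maps crossed by a loop defines a homomorphism
\[ \chi\colon H_1(X\smallsetminus\Sigma;\Z)\to\{\pm1,\pm i\}. \]
On each half of $X$ this is the holonomy of the box, so $\chi$ takes the value $\pm i$ on a small loop about a point of $\Sigma$.

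Let $\Gamma\subset X$ be the image of $V\times\{0\}$, of $V'\times\{1\}$, and of the arcs $\{z\}\times[0,1]$ with $z$ a vertex of $P$. This is a finite graph containing $\Sigma$. The components of $X\smallsetminus\Gamma$ are the surfaces $Y_j$ with their vertices removed. In particular, every $Y_j$ is a sphere. The boundary circles of a regular neighborhood of $\Gamma$ correspond to the vertices of the $Y_j$. On such a circle $\chi=-1$ if the vertex is a branch point, in which case we call the circle \emph{odd}, and $\chi=1$ otherwise.

Since $X$ is a sphere, the graph dual to these circles is a tree. It has a node for each $Y_j$, a node for each component of $\Gamma$, and an edge for each circle. Let $\mathcal F$ be the union of the edges given by odd circles; we may assume it is nonempty. The node $Y_j$ has degree $n_j$ in $\mathcal F$, and $n_j$ is even. So a leaf of $\mathcal F$ is a component of $\Gamma$ whose neighborhood has exactly one odd boundary circle. The values of $\chi$ about the points of $\Sigma$ in such a component have product $-1$, and hence there are at least two of these points. Therefore $\mathcal F$ has at most eight leaves.

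In a forest without isolated nodes, the sum of $\deg-2$ over the nodes that are not leaves equals the number of leaves minus twice the number of components. For $\mathcal F$ this is at most $6$.
\end{proof}

By the claim and the Riemann--Hurwitz formula, the genera of the surfaces $\tilde Y_j$ add up to at most $3$. Choose symplectic bases for their homology, and apply \eqref{E:Riemann} to each cocycle $f\circ\theta_j$. Together with \eqref{E:difference} and \eqref{E:cover}, this expresses the left side of \eqref{E:three terms} as a sum of at most three terms $\frac14\im\big(\overline{f(\alpha)}f(\beta)\big)$. Here $\alpha$ and $\beta$ are periods of the same $\theta_j$. They do not depend on $f$, and they lie on the same line $\Lambda_j$. Absorbing the factor $\frac14$ into $\alpha$, and adding zero terms if necessary, we obtain \eqref{E:three terms}.
\end{proof}

Each term on the right of \eqref{E:three terms} is a Hermitian form in $f$ of rank at most two, while the left side has rank at most six. So a count of ranks gives no contradiction, and we must examine the case of equality. For this we use the Klein--Nagata theorem (see \cite{Samuel}): if $q$ is a nondegenerate quadratic form in $n\ge5$ variables over a field $k$ of characteristic not $2$, then $k[x_1,\ldots,x_n]/(q)$ is a unique factorization domain.

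\begin{lemma}\label{L:algebra}
Let $a,b\in\R^3$ satisfy $Q(a)=Q(b)$, with five of their six coordinates algebraically independent. Let $\ell_k,m_k$, for $k=1,2,3$, be six independent linear forms on $\C^3\oplus\C^3$ with coefficients in $\Q(i)$. Suppose that the Hermitian forms $H_k=\im(\bar\ell_km_k)$ add up to $H(x,y)=Q(x)-Q(y)$. Then no unit complex number $\omega$ satisfies
\begin{equation}\label{E:null}
H_1(a,\omega b)=H_2(a,\omega b)=H_3(a,\omega b)=0.
\end{equation}
\end{lemma}

\begin{proof}
From now on $x$ and $y$ are triples of real variables, and $q=Q(x)-Q(y)$, a quadratic form of rank six. By hypothesis, every polynomial with algebraic coefficients that vanishes at $(a,b)$ is a multiple of $q$. Evaluation at $(a,b)$ therefore embeds the graded rings
\[ \RR_0=\Q[x,y]/(q)\qquad\text{and}\qquad\RR=\Q(i)[x,y]/(q) \]
in $\C$, compatibly with conjugation. Both have unique factorization, and factors of nonzero homogeneous elements are homogeneous.

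Call a quadratic form \emph{mixed} if it is a combination of the monomials $x_jy_k$, and \emph{pure} if it involves none of them. Since $q$ is pure, an element of degree two in $\RR$ is uniquely the sum of a pure and a mixed part. We will use the following fact.
\begin{itemize}
\item[$(*)$] If the product of two nonzero linear forms is mixed in $\RR$, then one of them involves only $x$ and the other only $y$.
\end{itemize}
Indeed, the pure part of the product is $\mu q$ for a constant $\mu$. Setting $y=0$ factors $\mu Q(x)$, so $\mu=0$, and $(*)$ follows.

For $|\omega|=1$ we have
\[ H_k(x,\omega y)=\delta_k+\omega\gamma_k+\bar\omega\bar\gamma_k, \]
where $\delta_k=H_k(x,0)+H_k(0,y)$ is pure with rational coefficients, and $\gamma_k$ is the mixed form given by
\begin{equation}\label{E:gamma}
2i\gamma_k=\overline{\ell_k(x,0)}\,m_k(0,y)-\overline{m_k(x,0)}\,\ell_k(0,y).
\end{equation}
Note that $\sum\delta_k=q$ and $\sum\gamma_k=0$ as polynomials.

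We first observe that no \emph{algebraic} $\omega$ satisfies \eqref{E:null}. For such an $\omega$, each $H_k(x,\omega y)$ would be a multiple of $q$. As a real quadratic form it has rank at most four, so it would be zero, whereas the three forms add up to $q$.

Now suppose that $\omega$ satisfies \eqref{E:null}. Then $\omega$ is transcendental. Moreover the $\gamma_k$ are not all zero, since otherwise $1$ would satisfy \eqref{E:null} as well. There are two cases.

\smallskip
\emph{Case 1: $\omega$ lies in the fraction field of $\RR$.} Write $\omega$ in lowest terms. Since $\omega\bar\omega=1$, we get $\omega=\epsilon h/\bar h$, where $\epsilon\in\Q(i)$ has modulus one, and $h\in\RR$ is nonconstant and prime to $\bar h$. Choose $k$ with $\gamma_k\ne0$. Equation \eqref{E:null} becomes
\[ \delta_kh\bar h+\epsilon h^2\gamma_k+\bar\epsilon\bar h^2\bar\gamma_k=0, \]
so $\gamma_k=\bar hg$ for some nonzero $g\in\RR$, and $\delta_k+\epsilon hg+\bar\epsilon\bar h\bar g=0$. Either $h$ is mixed of degree two and $g$ is constant, or by $(*)$ they are linear forms in different triples of variables. In both situations $hg$ is mixed and $h$ does not divide $\bar g$. But taking mixed parts gives $\epsilon hg=-\bar\epsilon\bar h\bar g$, so $h$ does divide $\bar g$. This is a contradiction.

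\smallskip
\emph{Case 2: $\omega$ does not lie in the fraction field of $\RR$.} The polynomials $\gamma_kt^2+\delta_kt+\bar\gamma_k$ all vanish at $t=\omega$, so they are scalar multiples of its minimal polynomial. Thus the three triples $(\re\gamma_k,\im\gamma_k,\delta_k)$ are proportional over the fraction field of $\RR_0$. By unique factorization, they are $\RR_0$--multiples of one triple with no common factor. That is, in $\RR$ we have
\[ \gamma_k=\lambda_k\gamma,\qquad\delta_k=\lambda_k\delta, \]
with $\lambda_k,\delta\in\RR_0$ and $0\ne\gamma\in\RR$. Here $\gamma$ and $\delta$ are homogeneous of a common degree $d\le2$, the $\lambda_k$ are homogeneous of degree $2-d$, and $\sum\lambda_k=0$. Since $\gamma\omega^2+\delta\omega+\bar\gamma=0$ and $\omega$ is transcendental, $d\ne0$.

Suppose $d=1$. By $(*)$, after interchanging the roles of $a$ and $b$ if necessary, $\gamma$ involves only $y$ and the $\lambda_k$ involve only $x$. As polynomials, $\delta_k=\lambda_k\delta+\mu_kq$ for constants $\mu_k$ with sum $1$. Choose $k$ with $\mu_k\ne0$. Then $H_k(0,y)=-\mu_kQ(y)$ has rank three. This forces $\ell_k(0,y)$ and $m_k(0,y)$ to be linearly independent over $\C$, for otherwise the rank would be at most two. Let $\Pi\subset\R^3$ be a plane through $0$ on which $\lambda_k$ vanishes. For $x\in\Pi$ we have $\gamma_k=0$ for all $y$, so \eqref{E:gamma} gives $\ell_k(x,0)=m_k(x,0)=0$. Hence $\mu_kQ(x)=H_k(x,0)=0$ on $\Pi$. This is impossible for a nondegenerate form in three variables.

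Finally, suppose $d=2$, so that the $\lambda_k$ are rational numbers. Choose rational numbers $c_k$, not all equal, with $\sum c_k\lambda_k=0$. Then $\sum c_k\gamma_k=0$, and $\sum c_k\delta_k$ is a multiple of $q$. Subtracting the same constant from each $c_k$, we can make this multiple zero. The Hermitian form $H'=\sum c_kH_k$ then has a purely imaginary matrix, which is block diagonal with respect to $\C^3\oplus\C^3$. The matrix of $H$ is real and block diagonal, so the matrix $J=H^{-1}H'$ is also purely imaginary and block diagonal.

On the other hand, $\C^6=E_1\oplus E_2\oplus E_3$, where $E_k$ is the common kernel of the $\ell_j,m_j$ with $j\ne k$. The projection to $E_k$ is $H^{-1}H_k$, and so $J$ acts on $E_k$ as the real scalar $c_k$. Because $\bar J=-J$, each $3\times3$ block of $J$ has eigenvalues of the form $0,t,-t$, and $t\ne0$ for at least one block. Thus $c_1,c_2,c_3$ are distinct. The projections to the $E_k$ are then polynomials in $J$, and hence are block diagonal. It follows that every $H_k$ is block diagonal, so that every $\gamma_k$ is zero. This contradiction proves the lemma.
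\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose $A$ and $B$ have a common net. Let $\zeta,\zeta',\alpha_k,\beta_k$ be given by Proposition~\ref{P:three terms}, and set $\xi=(\zeta a,\zeta'b)\in\C^6$.

The coordinates of $\xi$ are linearly independent over $\Q(i)$. To see this, suppose $\zeta\ell(a)=\zeta'\ell'(b)$ for linear forms $\ell,\ell'$ over $\Q(i)$. Then $|\ell(x)|^2-|\ell'(y)|^2$ is a rational quadratic form of rank at most four vanishing at $(a,b)$. It must be a multiple of $Q(x)-Q(y)$, so it is zero, and $\ell=\ell'=0$. Let $U\subset\C$ be the six-dimensional $\Q(i)$--span of the coordinates. As $f$ varies, $f(\xi)$ takes every value in $\C^6$.

Both sides of \eqref{E:three terms} are Hermitian forms on the complex vector space of all maps $f$. The left side is $H(f(\xi))$, and since $H$ is nondegenerate, its radical consists of the maps that vanish on $U$. Any $f$ vanishing on all the $\alpha_k$ and $\beta_k$ lies in the radical of the right side, and so vanishes on $U$. Hence $U$ is contained in the $\Q(i)$--span of these six numbers, and they form a basis of $U$.

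We can therefore write $\alpha_k=\ell_k(\xi)$ and $\beta_k=m_k(\xi)$ for six independent linear forms over $\Q(i)$. Equation \eqref{E:three terms} now says that the forms $H_k=\im(\bar\ell_km_k)$ add up to $H$. With $\omega=\zeta'/\zeta$, we have
\[ H_k(a,\omega b)=H_k(\xi)=\im(\bar\alpha_k\beta_k)=0 \]
for $k=1,2,3$. This contradicts Lemma~\ref{L:algebra}.
\end{proof}

\section{Questions}\label{S:questions}

We close with three problems that our methods leave open.

When the edge lengths are integers, the identity \eqref{E:three terms} holds with $\zeta=\zeta'$ and all $\alpha_k=0$, so it gives no obstruction. The following question from \cite{106} thus requires a different idea.

\begin{question}\label{Q:integer}
Are there two boxes with integer edge lengths and equal area that have no common grid net?
\end{question}

The proof of Theorem~\ref{T:main} needs both boxes to be generic, since otherwise the left side of \eqref{E:three terms} can have rank less than six.

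\begin{question}
Is there a box of area $6$ that has no net in common with the unit cube?
\end{question}

In Section~\ref{S:saw}, each of four lines carried two choices of poles. One cannot add a third choice on the same line. To see why, suppose $n>1$ and $E\subset\Z/2n$ contains no fixed point of $m\mapsto2c-m$ and exactly one point of every other orbit. With $\rho=e^{2\pi i/n}$, we then have $\re\big(\rho^{-c}\sum_{m\in E}\rho^m\big)=-1$, and this holds for at most two values of $c$ modulo $n$.

\begin{question}
Is there a polygon which is a net for seven pairwise incongruent boxes?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abel} Z.~Abel, E.~Demaine, M.~Demaine, H.~Matsui, G.~Rote, and R.~Uehara, \emph{Common developments of several different orthogonal boxes}, Proc. 23rd Canadian Conference on Computational Geometry (2011), 77--82.

\bibitem{Akiyama} J.~Akiyama, \emph{Tile-makers and semi-tile-makers}, Amer. Math. Monthly \textbf{114} (2007), 602--609.

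\bibitem{Arnoux} P.~Arnoux, \emph{\'Echanges d'intervalles et flots sur les surfaces}, Monogr. Enseign. Math. \textbf{29} (1981), 5--38.

\bibitem{ADKU} E.~Arseneva, E.~D. Demaine, T.~Kamata, and R.~Uehara, \emph{Discretization to prove the nonexistence of ``small'' common unfoldings between polyhedra}, Proc. 34th Canadian Conference on Computational Geometry (2022).

\bibitem{Dehn} M.~Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. \textbf{57} (1903), 314--332.

\bibitem{106} E.~D. Demaine, J.~Diomidova, N.~Jacobus, L.~Kryger, M.~T. Parker, M.~Tardibuono, R.~Uehara, and H.~A. Zhang, \emph{Polyomino nets covering three different boxes of area 106 and related results}, preprint (2026), \texttt{arXiv:2608.19910}.

\bibitem{DK} E.~D. Demaine and T.~Kamata, \emph{Almost all pairs of convex polyhedra have no common unfolding}, preprint (2026), \texttt{arXiv:2612.05415}.

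\bibitem{DO} E.~D. Demaine and J.~O'Rourke, \emph{Geometric folding algorithms: linkages, origami, polyhedra}, Cambridge University Press, 2007.

\bibitem{Five} E.~D. Demaine, T.~Shirakawa, C.~Silverstein, R.~Silverstein, M.~Tardibuono, and R.~Uehara, \emph{Polyominoes folding into four and five distinct boxes}, preprint (2026), \texttt{arXiv:2611.04246}.

\bibitem{KS} R.~Kenyon and J.~Smillie, \emph{Billiards on rational-angled triangles}, Comment. Math. Helv. \textbf{75} (2000), 65--108.

\bibitem{MU} J.~Mitani and R.~Uehara, \emph{Polygons folding to plural incongruent orthogonal boxes}, Proc. 20th Canadian Conference on Computational Geometry (2008).

\bibitem{QWSH} L.~Qian, E.~Wang, B.~Subercaseaux, and M.~J.~H. Heule, \emph{Unfolding boxes with local constraints}, 2025, \texttt{arXiv:2506.01079}.

\bibitem{Samuel} P.~Samuel, \emph{Lectures on unique factorization domains}, Tata Institute of Fundamental Research, Bombay, 1964.

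\bibitem{SU} T.~Shirakawa and R.~Uehara, \emph{Common developments of three incongruent orthogonal boxes}, Internat. J. Comput. Geom. Appl. \textbf{23} (2013), 65--71.

\bibitem{Thurston} W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\end{thebibliography}

\end{document}
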